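\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\fdot}{\,\cdot\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the existence and characterization theorems
for measure-valued polynomial diffusions}
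\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Cuchiero, Guida, di Persio and
Svaluto-Ferro on polynomial diffusions with values in the finite non-negative
measures: the existence theorem for a general coefficient domain, and the
characterization of the generators when this domain is maximal. Both are
derived from one boundary condition on the drift and the covariance of the
scalar processes $\la g,X\ra$. A simultaneous diagonalization of two quadratic
forms shows that this condition implies the positive maximum principle.
It\^o's formula and an exponential test function show that it is necessary.
The parameters of the generator can then be read off from finitely supported
measures.
\end{abstract}

\noindent\textbf{Keywords:} measure-valued processes; polynomial diffusions;
martingale problem; positive maximum principle; boundary conditions

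\noindent\textbf{AMS MSC 2020:} 60J68, 60G57

\tableofcontents

\section{Introduction}

We give a short proof of the existence and characterization theorems for
\emph{measure-valued polynomial diffusions}, which are Theorems~5.9 and~5.11
of \citet{CGPS}. These processes take values in the finite non-negative
measures on a locally compact Polish space $E$, and have affine drift and
quadratic covariance. They include Dawson--Watanabe superprocesses and
measure-valued versions of the Black--Scholes model. For finite $E$ they are
the polynomial diffusions on $\R^m_+$ of \citet{FL}. Their probability
measure-valued counterparts were studied by \citet{CLS}.

The only proof of the two theorems that we know of is the original one. For
existence, it develops Karush--Kuhn--Tucker conditions on the cone of measures
by perturbing a maximizer on shrinking balls, and combines them with a
Hadamard product argument and passages to weak limits. For necessity, it
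identifies the generator through its carr\'e-du-champ operator, using results
of \citet{BE} and \citet{CLS}. It then applies the positive maximum principle
to several families of test functions, and uses a resolvent argument to treat
the point at infinity of $E$.

Our proof is organized around a single condition. Let $\ell_\nu(g)$ and
$q_\nu(g,g)$ denote the drift and the rate of quadratic variation of
$\la g,X\ra=\int g\,dX$ when the process $X$ is in the state $\nu$. We call
$(\ell_\nu,q_\nu)$ \emph{admissible} if $q_\nu$ is positive semidefinite and
\[
g=0\ \ \nu\text{-a.e.}\qquad\Longrightarrow\qquad
q_\nu(g,g)=0,\quad\text{and}\quad \ell_\nu(g)\ge0\ \text{ if }g\ge0 .
\]
The two theorems follow from three observations.

\begin{itemize}
\item Admissibility implies the positive maximum principle, see
Lemma~\ref{lem:opt}. A cylindrical function involves only finitely many
functions $g_i$, and we may choose them orthogonal for both $q_\nu$ and
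$L^2(\nu)$. The perturbation $(1+tg_i)\nu$ then moves only the $i$-th
coordinate, so one-variable calculus suffices. No approximation of the
maximizer is needed, and the linear and quadratic parts of the covariance are
handled together.

\item On the maximal domain admissibility is necessary, see
Lemma~\ref{lem:ito}. It\^o's formula gives the form of the generator, and the
test function $1-e^{-\lambda\la g,\nu\ra}$ gives both boundary conditions at
once. Evaluation at finitely supported measures then produces the parameters,
see Lemma~\ref{lem:structure}.

\item Whether mass reaches the point at infinity is decided, in both
directions, by the linear equation for the mean measure $\E[X_t]$, see
Lemma~\ref{lem:delta}.
\end{itemize}

Both theorems are proved in full, and no result of \citet{CGPS} or
\citet{CLS} is used. We rely on standard stochastic calculus and functional
analysis and, as those papers do, on the general existence theorem of
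\citet{EK}, recalled as Theorem~\ref{thm:EK}. The moment formula and
uniqueness in law are not discussed here.

Several ingredients have precedents. The route to existence through the
maximum principle, the deformation of a maximizer by a positive group, and the
use of the Cauchy--Schwarz inequality to localize the covariance come from
\citet{CLS} and \citet{CGPS}; see also \citet[Section~5]{LS}. The localization
of the total mass with Gronwall's inequality follows \citet{CGPS}.
Admissibility is a form of the familiar requirement that the drift point
inward and the noise be parallel to the boundary. For that requirement see
\citet{FL} and \citet{ABI} in finite dimension, and \citet{T} and \citet{AT}
in Hilbert spaces. Multiplicative perturbations of a measure are also
standard, and drive for instance the measure-valued martingales of
\citet{CKLS}. The description of bounded operators with the positive minimum
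principle is classical \citep[Section~B-II.1]{A}, as is the exit time argument
for path continuity \citep[Chapter~19]{K}. Our contribution is the reduction
of both theorems to admissibility, and the resulting shorter proof.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:operators}
sets up the martingale problem. Section~\ref{sec:opt} contains the optimality
conditions. The two theorems are stated and proved in Section~\ref{sec:main},
using the necessary conditions of Appendix~\ref{app:nec} and the path
properties of Appendix~\ref{app:mp}.

\subsection{Notation and basic definitions}\label{sec:notation}

Let $E$ be a non-empty locally compact Polish space.

\begin{itemize}
\item $E^\Delta=E\cup\{\Delta\}$ is the one-point compactification of $E$. If
$E$ is compact, then $E^\Delta=E$ and $\{\Delta\}$ is read as the empty set.
We write $C_\Delta(E)$ for $C(E^\Delta)$, and $\widehat C_\Delta(E^k)$ for the
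symmetric continuous functions on $(E^\Delta)^k$. Both carry the supremum norm
$\|\fdot\|$. Functions in $C_0(E)$ are extended by zero at $\Delta$.

\item $M:=M_+(E^\Delta)$ is the set of finite non-negative measures on
$E^\Delta$ with the weak topology. We set
$\la g,\nu^k\ra=\int g\,d\nu^{\otimes k}$ and $|\nu|=\la1,\nu\ra$. The sets
$\{|\nu|\le R\}$ are compact, and $M$ is a locally compact Polish space. The
space $M_+(E)$ with its weak topology is the subspace
$\{\nu\in M:\nu(\{\Delta\})=0\}$. The finitely supported measures on $E$ are
dense in $M$.

\item $D\subseteq C_\Delta(E)$ is a dense linear subspace with $1\in D$. We
put $(g\otimes h)(x,y)=\frac12(g(x)h(y)+h(x)g(y))$ and
$D\otimes D=\operatorname{span}\{g\otimes g:g\in D\}$. A linear map $q$ on
$D\otimes D$ is identified with the symmetric bilinear map
$q(g,h)=q(g\otimes h)$. For a linear operator $A$ on $D$, the operator
$A\otimes A$ sends $g\otimes h$ to $Ag\otimes Ah$.

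\item A linear operator $B:D\to C_\Delta(E)$ satisfies the \emph{positive
minimum principle} on $E^\Delta$ if $Bg(x)\ge0$ whenever $0\le g\in D$,
$x\in E^\Delta$ and $g(x)=0$. An operator $L$ acting on functions on a space
$\Scal$ satisfies the \emph{positive maximum principle} if $Lf(x)\le0$
whenever $f(x)=\sup_\Scal f\ge0$.
\end{itemize}

\section{Cylindrical functions and polynomial operators}\label{sec:operators}

\subsection{Cylindrical functions}

Let $\Ccal$ be the algebra of functions on $M$ of the form
\begin{equation}\label{eq:cyl}
f(\nu)=\phi(\la g_1,\nu\ra,\dots,\la g_k,\nu\ra),\qquad
\phi\in C^\infty(\R^k),\quad g_1,\dots,g_k\in D .
\end{equation}
With the derivatives of $\phi$ evaluated at $(\la g_i,\nu\ra)_{i\le k}$, set
\[
\partial f(\nu)=\sum_i\partial_i\phi\;g_i\in D,\qquad
\partial^2f(\nu)=\sum_{i,j}\partial_{ij}\phi\;g_i\otimes g_j\in D\otimes D .
\]
The values of these functions are the one-sided first and second derivatives
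of $f$ in the directions of Dirac masses. They therefore depend only on $f$
near $\nu$, and not on the representation \eqref{eq:cyl}.

Let $P^D$ and $F^D$ consist of the functions \eqref{eq:cyl} for which $\phi$
is a polynomial and $\phi\in C_0^\infty(\R^k)$, respectively. The domain of
our operators is $\Dcal=\operatorname{span}(P^D\cup F^D)$.\footnote{In
\citet{CGPS} these functions are defined on signed measures. Only their values
on $M$ enter the martingale problem, and nothing below depends on the
distinction.} We also use the subalgebra $\Ccal_c$ of compactly supported
elements of $\Ccal$. It is contained in $F^D$, because $\phi$ may be
multiplied by a cutoff that equals one on the image of the support of $f$. It
separates points and vanishes nowhere, so it is dense in $C_0(M)$ by the
Stone--Weierstrass theorem.

\subsection{Polynomial operators and their martingale problems}

A \emph{polynomial} of degree at most $n$ is a function
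$\sum_{k=0}^n\la g_k,\nu^k\ra$ with $g_0\in\R$ and
$g_k\in\widehat C_\Delta(E^k)$. Its values on $M_+(E)$ determine its
coefficients, as one sees by differentiating in the directions of Dirac
masses.

\begin{definition}
A linear operator $L:\Dcal\to C(M_+(E))$ is \emph{$M_+(E)$-polynomial} if it
maps each $p\in P^D$ to a polynomial of degree at most $\deg p$.
\end{definition}

We shall consider operators of the form
\begin{equation}\label{eq:op}
\begin{gathered}
Lf(\nu)=\ell_\nu(\partial f(\nu))+\tfrac12\,q_\nu(\partial^2f(\nu)),\\
\ell_\nu(g)=B_0(g)+\la B_1g,\nu\ra,\qquad
q_\nu(g)=Q_0(g)+\la Q_1(g),\nu\ra+\la Q_2(g),\nu^2\ra ,
\end{gathered}
\end{equation}
where $B_0,B_1$ are linear maps from $D$ to $\R$ and $C_\Delta(E)$, and
$Q_0,Q_1,Q_2$ are linear maps from $D\otimes D$ to $\R$, $C_\Delta(E)$ and
$\widehat C_\Delta(E^2)$. Such an operator is $M_+(E)$-polynomial. Indeed,
each $p\in P^D$ is a linear combination of products of at most $\deg p$
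functions $\la g,\fdot\ra$, and \eqref{eq:op} does not raise the degree of
such a product. Formula \eqref{eq:op} defines $Lf\in C(M)$ for every
$f\in\Ccal$, and we use this extension throughout.

Let $\Scal$ be $M_+(E)$ or $M$. An $\Scal$-valued \emph{solution to the
martingale problem} for $L$ with initial condition $\nu$ is a c\`adl\`ag
adapted $\Scal$-valued process $X$ such that $X_0=\nu$ and
\[
N^f_t=f(X_t)-f(X_0)-\int_0^tLf(X_s)\,ds
\]
is a local martingale for every $f\in\Dcal$. When $\Scal=M$, it is understood
that $Lf$ extends continuously to $M$, which is automatic under
\eqref{eq:op}. Passing to the usual augmentation, we assume that all
filtrations satisfy the usual conditions.

\section{Optimality conditions}\label{sec:opt}

We now introduce the condition on which both theorems rest.

\begin{definition}\label{def:adm}
A pair of linear functionals $\ell:D\to\R$ and $q:D\otimes D\to\R$ is
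\emph{admissible at} $\nu\in M$ if, for all $g\in D$,
\begin{enumerate}
\item $\ell(g)\ge0$ whenever $g\ge0$ and $g=0$ $\nu$-a.e.;
\item $q(g,g)\ge0$, with equality whenever $g=0$ $\nu$-a.e.
\end{enumerate}
\end{definition}

By the Cauchy--Schwarz inequality, (ii) implies that $q(g,h)=0$ for all
$h\in D$ if $g=0$ $\nu$-a.e. Thus $q(g,h)$ depends only on the classes of $g$
and $h$ in $L^2(\nu)$.

\begin{lemma}\label{lem:opt}
Suppose that $f\in\Ccal$ attains its maximum over $M$ at $\nu$.
\begin{enumerate}
\item If $(\ell,q)$ is admissible at $\nu$, then $\ell(\partial f(\nu))\le0$
and $q(\partial^2f(\nu))\le0$.
\item If $A$ generates a strongly continuous positive group on $C_\Delta(E)$
and its domain contains $D$ and $A(D)$, then
\[
\la A^2\partial f(\nu),\nu\ra+\la(A\otimes A)\partial^2f(\nu),\nu^2\ra\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Differentiate $f(\nu+t\delta_x)$ at $t=0+$ and $f((1+t)\nu)$ at $t=0$.
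This gives $\partial f(\nu)\le0$ and $\la\partial f(\nu),\nu\ra=0$. Hence
$-\partial f(\nu)$ is non-negative and vanishes $\nu$-a.e., so
$\ell(\partial f(\nu))\le0$.

Let $W$ be the span of the functions $g_i$ in \eqref{eq:cyl}, and let
$W_0\subseteq W$ consist of the functions that vanish $\nu$-a.e. On a
complement of $W_0$ in $W$, the $L^2(\nu)$ product is an inner product. By the
spectral theorem this complement has a basis $h_1,\dots,h_r$ which is
orthonormal in $L^2(\nu)$ and orthogonal for $q$. Add a basis
$h_{r+1},\dots,h_s$ of $W_0$ and write
$f=\psi(\la h_1,\fdot\ra,\dots,\la h_s,\fdot\ra)$ with $\psi$ smooth. Then
\[
q(\partial^2f(\nu))=\sum_{i\le r}\partial_{ii}\psi\;q(h_i,h_i).
\]
For $i\le r$ and small $|t|$, the measure $(1+th_i)\nu$ lies in $M$, and
\[
\la h_j,(1+th_i)\nu\ra=\la h_j,\nu\ra+t\,1_{\{i=j\}},\qquad j=1,\dots,s .
\]
Maximality therefore gives $\partial_{ii}\psi\le0$, and the claim follows.

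(ii): Let $(T_t)_{t\in\R}$ be the group. By positivity,
$\la g,\nu_t\ra=\la T_tg,\nu\ra$ defines $\nu_t\in M$ for every $t\in\R$. For
$g\in D$ the map $t\mapsto\la g,\nu_t\ra$ is $C^2$, with first and second
derivatives $\la Ag,\nu\ra$ and $\la A^2g,\nu\ra$ at zero. By the chain rule,
the expression in (ii) is the second derivative of $t\mapsto f(\nu_t)$ at its
maximum point $t=0$.
\end{proof}

\section{Existence and characterization of polynomial diffusions}
\label{sec:main}

\subsection{Existence}

The quadratic part of the covariance is described by the following notion from
\citet{CGPS}.

\begin{definition}\label{def:betapi}
A linear operator $C:D\otimes D\to\widehat C_\Delta(E^2)$ has a
\emph{$(\beta,\pi)$-representation} if, for $g\in D\otimes D$ and
$x,y\in E^\Delta$,
\begin{equation}\label{eq:betapi}
C(g)(x,y)=\tfrac12\big(\pi(x,y)g(x,x)+\pi(y,x)g(y,y)+2\beta(x,y)g(x,y)\big),
\end{equation}
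where the real functions $\beta$ and $\pi$ on $(E^\Delta)^2$ satisfy:
\begin{itemize}
\item $\beta$ is symmetric, $\beta(x,x)\ge0$, $\pi\ge0$ and $\pi(x,x)=0$;
\item for all $n$, all $x_1,\dots,x_n\in E^\Delta$ and all $c_1,\dots,c_n>0$,
the matrix $A^{(n)}$ with entries
\[
A^{(n)}_{ij}=\beta(x_i,x_j)+1_{\{i=j\}}\sum_{k=1}^n\frac{c_k}{c_i}\,\pi(x_i,x_k)
\]
is positive semidefinite.
\end{itemize}
\end{definition}

The matrix arises from a direct computation. If $C$ is given by
\eqref{eq:betapi}, $\nu=\sum_ic_i\delta_{x_i}$ and $w_i=g(x_i)$ with $g\in D$,
then
\begin{equation}\label{eq:matrix}
\la C(g\otimes g),\nu^2\ra
=\sum_{i,j}c_ic_j\big(\pi(x_i,x_j)w_i^2+\beta(x_i,x_j)w_iw_j\big)
=\sum_{i,j}A^{(n)}_{ij}\,c_iw_i\,c_jw_j .
\end{equation}
The second equality holds for arbitrary real numbers $w_i$.

\begin{theorem}[{\citealp[Theorem~5.9]{CGPS}}]\label{thm:existence}
Let $A_1,\dots,A_d$, $d\ge0$, generate strongly continuous positive groups on
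$C_\Delta(E)$, and let the domain of each $A_i$ contain $D$ and $A_i(D)$. Let
$L$ be given by \eqref{eq:op}, with
\begin{enumerate}
\item $B_0(g)=\la g,b\ra$ for some $b\in M_+(E^\Delta)$;
\item $B_1-\frac12\sum_iA_i^2$ satisfying the positive minimum principle on
$E^\Delta$;
\item $Q_0=0$;
\item $Q_1(g)(x)=\alpha(x)g(x,x)$ for some non-negative
$\alpha\in C_\Delta(E)$;
\item $Q_2=C+\sum_iA_i\otimes A_i$, where $C$ has a
$(\beta,\pi)$-representation.
\end{enumerate}
Then $L$ is $M_+(E)$-polynomial, its martingale problem has an
$M_+(E^\Delta)$-valued solution for each initial condition in
$M_+(E^\Delta)$, and every solution is continuous.

Suppose also that $b\in M_+(E)$, and that there are $g_n\in D\cap C_0(E)$
converging boundedly and pointwise to $1_E$ such that
\begin{equation}\label{eq:cons}
\sup_n\|B_1(1-g_n)\|<\infty\qquad\text{and}\qquad
\limsup_{n\to\infty}B_1(1-g_n)\le0\ \text{ on }E .
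\end{equation}
Then every solution with initial condition in $M_+(E)$ stays in $M_+(E)$.
\end{theorem}

\begin{remark}
In \citet{CGPS} the last assumption is that $B_1(1-g_n)-m(1-g_n)$ has a
non-positive bounded pointwise limit for some $m\in C_\Delta(E)$. This implies
\eqref{eq:cons}, since $m(1-g_n)$ is uniformly bounded and tends to zero
on~$E$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We saw after \eqref{eq:op} that $L$ is $M_+(E)$-polynomial. For $\nu\in M$
define
\[
\ell'_\nu(g)=\la g,b\ra+\Big\la B_1g-\frac12\sum_iA_i^2g,\nu\Big\ra,\qquad
q'_\nu(g,h)=\la\alpha gh,\nu\ra+\la C(g\otimes h),\nu^2\ra .
\]
This pair is admissible at $\nu$. The condition on $\ell'_\nu$ follows from
(i) and (ii). The inequality $q'_\nu(g,g)\ge0$ follows from \eqref{eq:matrix}
for finitely supported $\nu$, and by continuity for all $\nu$. If $g=0$
$\nu$-a.e., then $q'_\nu(g,g)=0$ by \eqref{eq:betapi}.

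Now let $f\in\Ccal_c$ attain its maximum at $\nu$. With all derivatives taken
at $\nu$,
\[
Lf(\nu)=\ell'_\nu(\partial f)+\frac12q'_\nu(\partial^2f)
+\frac12\sum_i\Big(\la A_i^2\partial f,\nu\ra
+\la(A_i\otimes A_i)\partial^2f,\nu^2\ra\Big).
\]
By Lemma~\ref{lem:opt} the first two terms and each bracket are non-positive.
So $L|_{\Ccal_c}$ satisfies the positive maximum principle. It is a densely
defined operator on $C_0(M)$, because $Lf$ is continuous and vanishes outside
the support of $f$. Theorem~\ref{thm:EK} gives a process in the one-point
compactification of $M$, and Lemma~\ref{lem:paths} shows that it is an
$M$-valued solution. Since $\Ccal_c\subseteq\Dcal$, the same lemma shows that
every solution is continuous. The last assertion is
Lemma~\ref{lem:delta}(i).
\end{proof}

\subsection{Characterization}

On the maximal domain $D=C_\Delta(E)$ the sufficient conditions are also
necessary, and the groups can be omitted.

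\begin{theorem}[{\citealp[Theorem~5.11]{CGPS}}]\label{thm:char}
Let $D=C_\Delta(E)$ and let $L:\Dcal\to C(M_+(E))$ be linear. For
$\Scal=M_+(E^\Delta)$ or $\Scal=M_+(E)$, consider the property
\begin{itemize}
\item[$(\mathrm P_\Scal)$] $L$ is $M_+(E)$-polynomial, its martingale problem
has an $\Scal$-valued solution for each initial condition in $\Scal$, and all
these solutions are continuous.
\end{itemize}
For $\Scal=M_+(E^\Delta)$, property $(\mathrm P_\Scal)$ holds if and only if
$L$ has the form \eqref{eq:op} and
\begin{enumerate}
\item $B_0(g)=\la g,b\ra$ for some $b\in M_+(E^\Delta)$;
\item there are $m\in C_\Delta(E)$ and a finite non-negative kernel $\nu_B$
from $E^\Delta$ to $E^\Delta$ with
\begin{equation}\label{eq:kernel}
B_1g(x)=\int(g(\xi)-g(x))\,\nu_B(x,d\xi)+m(x)g(x);
\end{equation}
\item $Q_0=0$;
\item $Q_1(g)(x)=\alpha(x)g(x,x)$ for some non-negative
$\alpha\in C_\Delta(E)$;
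\item $Q_2$ has a $(\beta,\pi)$-representation, where $\beta$ and $\pi$ are
bounded, are continuous off the diagonal of $(E^\Delta)^2$, and satisfy
$\pi+\overline\pi+2\beta\in\widehat C_\Delta(E^2)$ with
$\overline\pi(x,y)=\pi(y,x)$.
\end{enumerate}
For $\Scal=M_+(E)$, property $(\mathrm P_\Scal)$ holds if and only if, in
addition, $b\in M_+(E)$ and $\nu_B$ is a kernel from $E$ to $E$, that is,
$\nu_B(x,\{\Delta\})=0$ for all $x\in E$.
\end{theorem}

\begin{proof}
Assume \eqref{eq:op} and (i)--(v). By \eqref{eq:kernel}, $B_1$ satisfies the
positive minimum principle on $E^\Delta$. Theorem~\ref{thm:existence} with
$d=0$ thus gives $(\mathrm P_\Scal)$ for $\Scal=M_+(E^\Delta)$. Under the
additional conditions, take $g_n\in C_0(E)$ with $0\le g_n\uparrow1_E$. Each
functional $g\mapsto B_1g(x)$ is bounded, so $B_1$ is bounded by the uniform
boundedness principle. For $x\in E$, dominated convergence gives
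$B_1(1-g_n)(x)\to\nu_B(x,\{\Delta\})=0$. Hence \eqref{eq:cons} holds, and we
obtain $(\mathrm P_\Scal)$ for $\Scal=M_+(E)$.

Conversely, assume $(\mathrm P_\Scal)$ for either choice of $\Scal$. Then
Lemma~\ref{lem:ito} gives \eqref{eq:op} and admissibility, and
Lemma~\ref{lem:structure} gives (i)--(v) with a bounded kernel $\nu_B$. If
$\Scal=M_+(E)$, Lemma~\ref{lem:delta}(ii) gives the two additional conditions.
\end{proof}

\appendix

\section{Necessary conditions}\label{app:nec}

In this appendix $D=C_\Delta(E)$. We first show that admissibility is
necessary, and then determine the admissible operators.

\begin{lemma}\label{lem:ito}
Let $L$ be $M_+(E)$-polynomial. Suppose that its martingale problem has a
continuous solution, with values in $M_+(E)$ or in $M$, for each initial
condition in $M_+(E)$. Then $L$ has the form \eqref{eq:op}, and
$(\ell_\nu,q_\nu)$ is admissible at every $\nu\in M_+(E)$.
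\end{lemma}

\begin{proof}
Write $p_g=\la g,\fdot\ra$ and define
\[
\ell_\nu(g)=Lp_g(\nu),\qquad
q_\nu(g,h)=\big(L(p_gp_h)-p_gLp_h-p_hLp_g\big)(\nu).
\]
These are polynomials in $\nu$ of degree at most one and two. Their
coefficients are unique, and hence linear in $g$ and symmetric bilinear in
$(g,h)$, respectively. They define $B_0,B_1,Q_0,Q_1,Q_2$, and thus an operator
$\widetilde L$ of the form \eqref{eq:op}.

Let $X$ be a continuous solution starting at $\nu\in M_+(E)$. Then $p_g(X)$ is
a continuous semimartingale with drift $\ell_X(g)$. Comparing the product rule
with the martingale problem for $p_gp_h$ gives
\[
[p_g(X),p_h(X)]_t=\int_0^tq_{X_s}(g,h)\,ds .
\]
In particular $q_\nu(g,g)\ge0$. By It\^o's formula,
$f(X_t)-\int_0^t\widetilde Lf(X_s)\,ds$ is a local martingale for every
$f\in\Ccal$. For $f\in\Dcal$, the process
$\int_0^t(Lf-\widetilde Lf)(X_s)\,ds$ is therefore a continuous local
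martingale of finite variation, and so it vanishes. Differentiating at $t=0$
gives $Lf(\nu)=\widetilde Lf(\nu)$. This proves \eqref{eq:op}.

Next let $g\ge0$ vanish $\nu$-a.e., let $\lambda>0$, and put
$f=1-e^{-\lambda p_g}$. Then $f\ge0=f(\nu)$. If $Lf(\nu)<0$, stop $N^f$ when
$Lf(X)$ first reaches zero. The result is a local martingale that starts at
zero and is strictly positive for $t>0$. This is impossible, as a non-negative
local martingale is a supermartingale. Hence
\[
0\le Lf(\nu)=\lambda\,\ell_\nu(g)-\tfrac12\lambda^2q_\nu(g,g)
\qquad\text{for all }\lambda>0,
\]
which gives $\ell_\nu(g)\ge0$ and $q_\nu(g,g)=0$. Finally, if $g\in D$ of
arbitrary sign vanishes $\nu$-a.e., we apply this to $g^+$ and $g^-$. The
Cauchy--Schwarz inequality then gives $q_\nu(g,g)=0$.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $L$ have the form \eqref{eq:op}, with $(\ell_\nu,q_\nu)$ admissible at
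every $\nu\in M_+(E)$. Then conditions \textup{(i)--(v)} of
Theorem~\ref{thm:char} hold, and $\nu_B$ can be chosen with
$\sup_x\nu_B(x,E^\Delta)<\infty$.
\end{lemma}

\begin{proof}
Admissibility at $\nu=0$ says that $B_0$ is positive and $Q_0=0$. With the
Riesz representation theorem this gives (i) and (iii).

\emph{The drift.} Fix $x\in E$. Admissibility at $c\delta_x$, with
$c\to\infty$, shows that $g\mapsto B_1g(x)$ is positive on the Banach lattice
$\{g:g(x)=0\}$. A positive functional on a Banach lattice is bounded. Writing
$g=(g-g(x))+g(x)$, we see that this functional is bounded on all of
$C_\Delta(E)$. The uniform boundedness principle now gives $\|B_1\|<\infty$.
For $g\ge0$, the decomposition $g=(g-g(x))^++g\wedge g(x)$ yields
\[
B_1g(x)\ge-\|B_1\|\,g(x).
\]
By continuity this holds for all $x\in E^\Delta$. So $B_1+\|B_1\|$ is a
positive operator on $C_\Delta(E)$. By the Riesz theorem it is integration
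against measures $\nu_B(x,\fdot)$. These are uniformly bounded and weakly
continuous in $x$, and thus form a kernel. Now \eqref{eq:kernel} holds with
$m=B_11$.

\emph{The form of the covariance.} Recall that $q_\nu(g,g)$ depends only on
the class of $g$ in $L^2(\nu)$. For $x\in E$ and $c>0$ we thus have
$q_{c\delta_x}(g,g)=g(x)^2q_{c\delta_x}(1,1)$. Comparing powers of $c$ gives
\begin{equation}\label{eq:diag}
Q_1(g\otimes g)(x)=\alpha(x)g(x)^2,\qquad
Q_2(g\otimes g)(x,x)=\beta(x,x)g(x)^2,
\end{equation}
where $\alpha=Q_1(1\otimes1)$ and $\beta(x,x)=Q_2(1\otimes1)(x,x)$. By
continuity \eqref{eq:diag} holds on $E^\Delta$. We set $\pi(x,x)=0$.

For $x,y\in E$, the identity
\[
2Q_2(g\otimes g)(x,y)
=q_{\delta_x+\delta_y}(g,g)-q_{\delta_x}(g,g)-q_{\delta_y}(g,g)
\]
shows that the left side depends on $g$ only through $g(x)$ and $g(y)$. Given
two distinct points of $E^\Delta$, choose open neighborhoods $U,V$ of them and
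$u,v\in C_\Delta(E)$ of norm one such that $(u,v)=(1,0)$ on $U$ and
$(u,v)=(0,1)$ on $V$. For $(x,y)\in(U\times V)\cap E^2$ we may replace $g$ by
$g(x)u+g(y)v$, and obtain
\begin{equation}\label{eq:offdiag}
Q_2(g\otimes g)(x,y)
=\tfrac12\big(\pi(x,y)g(x)^2+\pi(y,x)g(y)^2+2\beta(x,y)g(x)g(y)\big),
\end{equation}
where, on $U\times V$,
\begin{equation}\label{eq:coeff}
\pi=2Q_2(u\otimes u),\qquad\overline\pi=2Q_2(v\otimes v),\qquad
\beta=2Q_2(u\otimes v).
\end{equation}
By continuity \eqref{eq:offdiag} holds on all of $U\times V$. Since $g(x)$ and
$g(y)$ are arbitrary, \eqref{eq:offdiag} determines its three coefficients.
Together with the symmetry of $Q_2(g\otimes g)$, this shows that
\eqref{eq:coeff} consistently defines $\pi$ and a symmetric $\beta$ off the
diagonal, and that they are continuous there. By linearity $Q_2$ has the form
\eqref{eq:betapi}, and
$\pi+\overline\pi+2\beta=2Q_2(1\otimes1)\in\widehat C_\Delta(E^2)$.

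Each bilinear form $(g,h)\mapsto Q_2(g\otimes h)(x,y)$ is bounded, by
\eqref{eq:betapi}. The uniform boundedness principle, applied in each variable
in turn, gives a constant $K$ with $\|Q_2(g\otimes h)\|\le K\|g\|\|h\|$. Hence
$\pi$ and $\beta$ are bounded, by \eqref{eq:coeff} and \eqref{eq:diag}.

\emph{The signs.} By density, $q_\nu(g,g)\ge0$ for all $\nu\in M$. Replace
$\nu$ by $c\nu$. Letting $c\to0$ gives $\alpha\ge0$, and letting $c\to\infty$
gives $\la Q_2(g\otimes g),\nu^2\ra\ge0$. So the sums in \eqref{eq:matrix} are
non-negative whenever $w_i=g(x_i)$ for some $g\in D$. For distinct points
$x_i$ the $w_i$ are arbitrary, and thus $A^{(n)}$ is positive semidefinite.
Its first diagonal entry for $n=1$ and $n=2$ gives $\beta(x,x)\ge0$ and
$\beta(x,x)+(c_2/c_1)\pi(x,y)\ge0$. Since $c_2/c_1$ is arbitrary, $\pi\ge0$.

If some of the points coincide and the $w_i$ are arbitrary, replace each $w_i$
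by the $c$-weighted mean of those $w_j$ with $x_j=x_i$. In the middle sum of
\eqref{eq:matrix} this leaves the $\beta$-part unchanged and, by Jensen's
inequality, does not increase the $\pi$-part. The new values are of the form
$g(x_i)$, so $A^{(n)}$ is positive semidefinite in this case too.
\end{proof}

\section{Existence and path properties for martingale problems}\label{app:mp}

Here $D$ is again arbitrary. We use the following textbook result.

\begin{theorem}[{\citealp[Theorem~4.5.4]{EK}}]\label{thm:EK}
Let $\Scal$ be a locally compact separable metric space, and let $\mathcal A$
be a densely defined linear operator on $C_0(\Scal)$ satisfying the positive
maximum principle. Extend the functions in $C_0(\Scal)$ by zero to the
one-point compactification of $\Scal$. Then for each $x\in\Scal$ there is a
c\`adl\`ag process $X$ in the compactification such that $X_0=x$ and
$f(X_t)-\int_0^t\mathcal Af(X_s)\,ds$ is a martingale for every $f$ in the
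domain of $\mathcal A$.
\end{theorem}

Let $\widehat M=M\cup\{\infty\}$ be the one-point compactification of $M$, and
put $|\infty|=\infty$. We regard $\R+\Ccal_c$ as a dense subspace of
$C(\widehat M)$, and set $Lf(\infty)=0$ for its elements.

\begin{lemma}\label{lem:paths}
Let $L$ have the form \eqref{eq:op}. Let $X$ be a c\`adl\`ag adapted
$\widehat M$-valued process with $X_0=\nu\in M$, such that $N^f$ is a local
martingale for all $f\in\Ccal_c$. Then $X$ is continuous and $M$-valued, and
$N^f$ is a local martingale for all $f\in\Ccal$. Moreover,
$t\mapsto\E[|X_t|]$ is locally bounded, and for every $g\in D$ and every
bounded stopping time $\tau$,
\begin{equation}\label{eq:mean}
\E[\la g,X_\tau\ra]
=\la g,\nu\ra+\E\Big[\int_0^\tau\big(B_0(g)+\la B_1g,X_s\ra\big)\,ds\Big],
\end{equation}
both sides being finite.
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty(\R)$ vanish on $(-\infty,0]$ and be strictly positive
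elsewhere. Fix $f\in\R+\Ccal_c$ and $s\ge0$, and let
$\sigma=\inf\{t\ge s:f(X_t)>0\}$. We have $\psi\circ f\in\R+\Ccal_c$, and
$L(\psi\circ f)=0$ on $\{f\le0\}$ by the chain rule. So
$\psi(f(X_{t\wedge\sigma}))$, $t\ge s$, is a bounded non-negative martingale.
On $\{f(X_s)\le0\}$ it starts at zero and hence stays there. Thus, almost
surely,
\[
f(X_\sigma)\le0\quad\text{on }\{s<\sigma<\infty\}.
\]
This holds simultaneously for all rational $s$ and all $f$ in a countable
subset of $\R+\Ccal_c$ that is dense in $C(\widehat M)$. If $X$ jumped at time
$t$, some $f$ in this subset would satisfy $f(X_{t-})<0<f(X_t)$. For rational
$s<t$ close to $t$ we would have $\sigma=t$, a contradiction. So $X$ is
continuous in $\widehat M$.

For $R>|\nu|$ let $\tau_R=\inf\{t:|X_t|\ge R\}$. Multiplying by a smooth
cutoff of $|\fdot|$, we see that every $f\in\Ccal$ agrees on
$\{|\fdot|<R+1\}$ with an element of $\Ccal_c$. Hence $N^f$ stopped at
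$\tau_R$ is a martingale. The function $V=1+|\fdot|^2$ satisfies $LV\le cV$
for some $c>0$, by \eqref{eq:op}. Gronwall's inequality gives
\begin{equation}\label{eq:moment}
\E[V(X_{t\wedge\tau_R})]\le V(\nu)e^{ct}.
\end{equation}
Therefore $\P(\tau_R\le t)\le V(\nu)e^{ct}/R^2$, so $\tau_R\uparrow\infty$
almost surely. This proves the first assertions, and Fatou's lemma gives the
bound on $\E[|X_t|]$. For $f=\la g,\fdot\ra$, \eqref{eq:moment} shows that
$N^f_{t\wedge\tau_R}$ is bounded in $L^2$ uniformly in $R$. So $N^f$ is a
martingale, and \eqref{eq:mean} follows by optional stopping.
\end{proof}

It remains to decide when mass reaches $\Delta$. Both directions follow from
\eqref{eq:mean}.

\begin{lemma}\label{lem:delta}
Let $L$ have the form \eqref{eq:op}, with $B_0(g)=\la g,b\ra$ for some
$b\in M$.
\begin{enumerate}
\item Suppose that $b\in M_+(E)$, and that \eqref{eq:cons} holds for a
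sequence $(g_n)$ as in Theorem~\ref{thm:existence}. Then every solution $X$
with initial condition in $M_+(E)$ satisfies, almost surely, $X_t\in M_+(E)$
for all $t\ge0$.
\item Suppose that $D=C_\Delta(E)$ and that \eqref{eq:kernel} holds with a
bounded kernel. If $x\in E$ and there is an $M_+(E)$-valued solution starting
at $\delta_x$, then $b(\{\Delta\})=\nu_B(x,\{\Delta\})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The functions $h_n=1-g_n$ converge boundedly to $1_{\{\Delta\}}$. With
$c=\sup_n\|B_1h_n\|$ we have $\limsup_nB_1h_n\le c\,1_{\{\Delta\}}$ on
$E^\Delta$. Apply \eqref{eq:mean} to $h_n$ and a stopping time $\tau\le t$.
Dominated convergence and Fatou's lemma give
\[
\E[X_\tau(\{\Delta\})]\le c\int_0^t\E[X_s(\{\Delta\})]\,ds .
\]
Taking $\tau=t$ and using Gronwall's inequality, we find that the right side
is zero. For $\varepsilon>0$, let $\sigma$ be the first time at which $X$
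enters the closed set $\{\mu\in M:\mu(\{\Delta\})\ge\varepsilon\}$. Taking
$\tau=t\wedge\sigma$ gives $\varepsilon\,\P(\sigma\le t)=0$. As $t$ and
$\varepsilon$ are arbitrary, the claim follows.

(ii): Let $X$ be such a solution. Its mean measures $\mu_t=\E[X_t]$ are
concentrated on $E$. Formula \eqref{eq:kernel} defines $B_1g$ for bounded
Borel functions $g$. By dominated convergence, \eqref{eq:mean} with $\tau=t$
extends to indicators of single points. The choice $g=1_{\{x\}}$ shows that
$t\mapsto\mu_t(\{x\})$ is continuous, with value one at $t=0$. The choice
$g=1_{\{\Delta\}}$ gives
\[
0=t\,b(\{\Delta\})+\int_0^t\!\!\int_E\nu_B(y,\{\Delta\})\,\mu_s(dy)\,ds
\ \ge\ t\,b(\{\Delta\})+\nu_B(x,\{\Delta\})\int_0^t\mu_s(\{x\})\,ds .
\]
For $t>0$ the last integral is strictly positive, so $b(\{\Delta\})$ and
$\nu_B(x,\{\Delta\})$ both vanish.
\end{proof}

\end{document}
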